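\documentclass[reqno,11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fr}{\mathfrak}
\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Un}{\mathrm{U}}

\begin{document}
\title{Homogeneous Finsler quotients beyond the symmetric case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deng and Wolf proved that a quotient of a simply connected symmetric Finsler space is homogeneous exactly when the deck group $\Gamma$ consists of Clifford translations. We extend this criterion to all invariant Finsler metrics on the product of a symmetric space and a compact homogeneous space $G/H$ of positive Euler characteristic. It holds whenever $\Gamma$ has no subgroup of index two. It holds for every $\Gamma$ if the simple factors of $G$ have type $A_1$, $A_{2n}$, $G_2$, $E_7$ or $E_8$, and it fails for each of the other types. We also show that the least dimension of a counterexample to Wolf's Homogeneity Conjecture is three, and five in the compact case.
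\end{abstract}

\section{Introduction}

The purpose of this paper is to extend the homogeneity criterion of Deng and Wolf \cite{DW13} to a larger class of Finsler spaces, and to find the limits of that extension. A \emph{Clifford translation} is an isometry $\gamma$ for which $d(x,\gamma x)$ does not depend on $x$. A \emph{deck group} is a group of isometries acting freely and properly discontinuously. We call a compact simple Lie group \emph{rigid} if its type is $A_1$, $A_{2n}$, $G_2$, $E_7$ or $E_8$. Our main result is the following.

\begin{thm}\label{main}
Let $S$ be a simply connected Riemannian symmetric space with transvection group $G_0$. For $1\le i\le r$ let $N_i=G_i/H_i$ be simply connected and of positive Euler characteristic, where $G_i$ is a compact connected simple Lie group acting effectively. Let $F$ be any Finsler metric on
$$M=S\times N_1\times\dots\times N_r$$
invariant under $G_0\times G_1\times\dots\times G_r$, and let $\Gamma$ be a deck group of $(M,F)$. Assume one of the following:
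\begin{description}
\item{\rm (a)}\quad $G_1,\dots,G_r$ are rigid;
\item{\rm (b)}\quad $\Gamma$ has no subgroup of index $2$;
\item{\rm (c)}\quad $M=N_1$ and $\Gamma$ does not have order $2$.
\end{description}
Then $(M,F)/\Gamma$ is homogeneous if and only if $\Gamma$ consists of Clifford translations.

Without these assumptions, a deck group $\Gamma$ of Clifford translations has a normal subgroup $\Gamma_0$ such that $(M,F)/\Gamma_0$ is homogeneous and $\Gamma/\Gamma_0\cong(\Z/2)^k$. Here $k$ is at most the number of non-rigid groups among $G_1,\dots,G_r$.
\end{thm}

Every simply connected symmetric Finsler space is of this form with $r=0$ (see \cite{DH07}), so Theorem \ref{main} contains the criterion of \cite[Theorem 1.1]{DW13}. Every compact simply connected homogeneous Finsler space of positive Euler characteristic is of this form with $S$ a point. The metric need not be reversible, Berwald, or a product. The list of rigid groups cannot be enlarged:

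\begin{thm}\label{sharp}
Let $G$ be a centerless compact connected simple Lie group that is not rigid. Then some simply connected $N=G/H$ of positive Euler characteristic has an invariant Riemannian metric and a Clifford translation $\gamma$ of order $2$ such that $N/\{1,\gamma\}$ is not homogeneous. Unless $G$ has type $C_n$, $n\ge2$, one can take the adjoint variety of $G$ with its K\"ahler--Einstein metric.
\end{thm}

Products of these examples show that the bound on $k$ is also best possible.
\medskip

The statement that the criterion holds for all simply connected homogeneous Riemannian manifolds is Wolf's Homogeneity Conjecture. Wolf proved it for symmetric spaces \cite{WO62}; see also Freudenthal \cite{FR63} and Ozols \cite{OZ74}. His survey \cite{WO23} lists the case of positive Euler characteristic and the Finsler case among the open problems. Xu and Deng \cite{XD25} disproved the conjecture with a group of odd order acting on the $10$-dimensional manifold $\Sp(2)$. Thus the hypothesis on the Euler characteristic cannot be dropped from Theorem \ref{main}(b). Yan and Zhang \cite{YZ26} then found counterexamples of order $2$ on oriented real flag manifolds. Their smallest has dimension $5$, and their family already gives the first assertion of Theorem \ref{sharp} for the orthogonal groups. The types $A_{2n-1}$ and $C_n$ with $n\ge3$, $F_4$ and $E_6$ appear to be new. Deck groups that act on $G$ by inner automorphisms are considered in \cite[Section 8]{WO23}. We do not use that section; note that the counterexamples of types $B_n$, $C_n$ and $F_4$ are inner.

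We also determine the dimensions in which the conjecture is true.

\begin{thm}\label{dimension}
Let $(M,F)$ be a simply connected homogeneous Finsler space such that $\dim M\le2$, or $M$ is compact and $\dim M\le4$. Then the quotient of $(M,F)$ by any deck group of Clifford translations is homogeneous. For every $n\ge3$ this conclusion fails for some homogeneous Riemannian metric on $\R^n$.
\end{thm}

The bound $4$ is sharp by the $5$-dimensional example in \cite{YZ26}.
\medskip

Section 2 collects the known facts that we need. In Section 3 we show that a Clifford translation of $M$ preserves the factors. Section 4 treats the compact symmetric factor. Since $F$ need not be Berwald, geodesics need not project to geodesics, and we use conservation of momentum in place of the reduction in \cite{DW13}. Section 5 treats the factors $N_i$ and is the core of the paper. There we compare a Clifford translation with its conjugates, an idea that goes back to \cite{WO62}. The three theorems are proved in Sections 6, 7 and 8. For the non-rigid groups we determine the automorphism of $G$ induced by an exceptional involution, but we do not list all the pairs $(H,F)$ that admit one.

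\section{Preliminaries}

Manifolds are connected. Finsler metrics are smooth and strongly convex as in \cite{BCS00}, so $F^2$ is strictly convex on each tangent space. For a tangent vector $v\ne0$ let $v^\flat$ be the derivative of $\frac12F^2$ at $v$ along the fiber. The map $v\mapsto v^\flat$ is injective and commutes with isometries. On a compact semisimple Lie algebra, $\langle\,,\rangle$ is the negative of the Killing form.

\subsection{Clifford translations}

Let $(M,F)$ be a simply connected homogeneous Finsler space. It is complete, and its isometry group $\fr I(M,F)$ is a Lie group with compact isotropy subgroups \cite{DH02}. Averaging the square of a covector over the unit ball of $F$ defines a Riemannian metric $Q$ invariant under $\fr I(M,F)$. Up to a constant this is the Binet--Legendre metric \cite{MT12}. The first two lemmas are due to Wolf \cite{WO62} and Ozols \cite{OZ74} in the Riemannian case.

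\begin{lem}\label{centralizer}
Let $\Gamma$ be a deck group. Then $(M,F)/\Gamma$ is homogeneous if and only if the centralizer of $\Gamma$ in $\fr I(M,F)$ is transitive. In that case $\Gamma$ consists of Clifford translations.
\end{lem}
\begin{proof}
The isometries of the quotient lift to the normalizer of $\Gamma$. If the normalizer is transitive then so is its identity component, which centralizes the discrete group $\Gamma$. The converse is clear. The displacement of $\gamma$ is constant on each orbit of its centralizer.
\end{proof}

\begin{lem}\label{axis}
Let $\gamma$ be a Clifford translation with displacement $c>0$, and let $\sigma$ be a unit speed geodesic with $\sigma(0)=x$ and $\sigma(c)=\gamma x$. Then $\gamma\sigma(t)=\sigma(t+c)$ for all $t$. If $\gamma'$ is a Clifford translation with $\gamma'x=\gamma x$, then $\gamma^{-1}\gamma'$ fixes $\sigma$ pointwise.
\end{lem}
\begin{proof}
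Let $0<t<c$. Follow $\sigma$ from $\sigma(t)$ to $\gamma x$ and then $\gamma\sigma$ to $\gamma\sigma(t)$. This path has length $c$, so it is minimal and has no corner. That proves the first assertion. For the second, apply the first to both $\gamma$ and $\gamma'$.
\end{proof}

Let $U$ be a compact semisimple group of isometries and $\sigma$ a geodesic. Write $Y_x$ for the value at $x$ of the vector field generated by $Y\in\fr u$. By Noether's theorem $\dot\sigma(t)^\flat(Y_{\sigma(t)})$ does not depend on $t$. So it equals $\langle\mu,Y\rangle$ for a vector $\mu\in\fr u$, the \emph{momentum} of $\sigma$. This vector is orthogonal to the isotropy algebra at every point of $\sigma$. If an isometry $\varphi$ normalizes $U$, then $\varphi\sigma$ has momentum $\Ad(\varphi)\mu$. In particular, in Lemma \ref{axis},
\begin{equation}\label{momentum}
\Ad(\gamma)\mu=\mu\quad\text{if $\gamma$ normalizes $U$.}
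\end{equation}

\subsection{Riemannian symmetric spaces}

We use the following three theorems.
\begin{description}
\item{(R1)}\quad The quotient of a simply connected Riemannian symmetric space by a deck group of Clifford translations is homogeneous \cite[Theorem 6.1]{WO62}.
\item{(R2)}\quad An isometry of bounded displacement is a translation on a euclidean space, and is trivial on a symmetric space of noncompact type \cite{WO64}.
\item{(R3)}\quad An isometry $\gamma$ of a complete Riemannian manifold is a Clifford translation if, for each $x$, it translates along itself some geodesic that is minimal from $x$ to $\gamma x$ \cite{OZ74}.
\end{description}

Now let $U/K$ be simply connected and symmetric of compact type, with Cartan decomposition $\fr u=\fr k_x+\fr p_x$ at a point $x$. Let $\fr a\subset\fr p_x$ be maximal abelian. We view the restricted roots $\alpha$ as vectors in $\fr a$, so that $\ad\xi$ has eigenvalues $\pm i\langle\alpha,\xi\rangle$ on the root spaces for $\xi\in\fr a$. Call $\xi\in\fr p_x$ \emph{minimal} if $\exp(t\xi)x$, $0\le t\le1$, is a minimal Riemannian geodesic. The following facts are classical; see \cite[Chapter VII]{HE78} and \cite{CR62}.
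\begin{description}
\item{(S1)}\quad The reflection $s_\alpha$ is induced by an element of $K_x$, and $\exp(2\pi\alpha/\langle\alpha,\alpha\rangle)$ fixes $x$.
\item{(S2)}\quad A vector $\xi\in\fr a$ is minimal if and only if $\langle\alpha,\xi\rangle\le\pi$ for all roots $\alpha$.
\item{(S3)}\quad Minimal vectors $\xi,\xi'$ with $\exp(\xi)x=\exp(\xi')x$ are conjugate under $K_x$.
\end{description}

\subsection{Spaces of positive Euler characteristic}

Let a compact connected Lie group $G\ne1$ act effectively and transitively on a simply connected manifold $N=G/H$ with $\chi(N)>0$. Then $H$ is connected and contains a maximal torus $T$. Further, $G$ is centerless, and $N$ splits according to the simple factors of $G$ \cite{BS49}. We write $\Phi\supset\Phi_H$ for the root systems and $W\supset W_H$ for the Weyl groups. Every element of $G$ has a fixed point. The torus $T$ has exactly $|W/W_H|\ge2$ fixed points and fixes no nonzero tangent vector. If a subset $B\subset G$ fixes $x$, then the component through $x$ of its fixed point set is an orbit of the identity component of the centralizer of $B$.

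\begin{thm}[Onishchik \cite{ON62,ON94}]\label{onishchik}
Suppose that $G$ is simple and $Q$ is an invariant Riemannian metric on $N$. Then the identity component $\fr I(N,Q)^0$ is $G$, except possibly when $N$ is
$$\Sp(n)/\Un(1)\Sp(n-1),\quad \SO(2n+1)/\Un(n),\quad G_2/\SU(3)\quad\text{or}\quad G_2/\Un(2).$$
If $\fr I(N,Q)^0\ne G$, then $(N,Q)$ is an irreducible symmetric space and $G$ is a maximal connected subgroup of $\fr I(N,Q)^0$.
\end{thm}

In particular $(N,Q)$ is irreducible in the sense of de Rham.

\section{Splitting of Clifford translations}\label{sec3}

Let $(M,F)$ be as in Theorem \ref{main}. The group $H_i$ fixes no nonzero vector tangent to $N_i$ and acts trivially on the other factors. Hence $Q$ is a Riemannian product metric, symmetric on $S$, and the $N_i$ are de Rham factors.

We make one normalization. If $(N_i,Q)$ is symmetric and $\fr I(N_i,Q)^0$ preserves $F$, we absorb $N_i$ into $S$. By Theorem \ref{onishchik}, each remaining $G_i$ is the largest connected subgroup of $\fr I(N_i,Q)$ that preserves $F$. Write $S=M_0\times M_-\times M_+$, where the factors are euclidean, of noncompact type and of compact type. An isometry of $F$ permutes the de Rham factors of $Q$. By the normalization it preserves each of $M_0$, $M_-$ and $M_+$, and permutes the $N_i$ together with the groups $G_i$.

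\begin{prop}\label{split}
A Clifford translation $\gamma$ of $(M,F)$ has the form
$$\gamma=\gamma_0\times1\times\gamma_+\times\gamma_1\times\dots\times\gamma_r,$$
where $\gamma_0$ is a translation of $M_0$. For $i\ge1$ the map $\gamma_i$ normalizes $G_i$, and it is either the identity or has no fixed point.
\end{prop}
\begin{proof}
By homogeneity the norms of $F$ and $Q$ are uniformly equivalent. So $\gamma$ has bounded displacement for $Q$, and (R2) gives the first two components.

Suppose that $\gamma$ carries the factor $N_j$ to $N_i$ with $j\ne i$. Let $T$ be a maximal torus of $G_i$. Since $(\gamma x)_i$ depends only on $x_j$, we can choose $x$ so that $x_i$ and $(\gamma x)_i$ are distinct fixed points of $T$. Let $\sigma$ be a minimal geodesic from $x$ to $\gamma x$. For $t\in T$ we have $t\gamma t^{-1}x=\gamma x$, so $(\gamma^{-1}t\gamma)t^{-1}$ fixes $\sigma$ by Lemma \ref{axis}. As $\gamma^{-1}t\gamma\in G_j$, the projection of $\sigma$ to $N_i$ is fixed by $T$. It is therefore constant, a contradiction.

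For the last assertion, let $v\ne0$ be tangent to $N_i$ and $w$ tangent to the product of the other factors. The average of $v+w$ over the isotropy subgroup of $G_i$ is $w$. Strict convexity gives $F(w)<F(v+w)$. Suppose that $\gamma_ip=p$ and $\gamma_iq\ne q$. Take a minimal geodesic from a point $(q,z)$ to its image, and replace its $N_i$-component by the constant $p$. The result is a strictly shorter curve from $(p,z)$ to its image, which is impossible.
\end{proof}

\section{Clifford translations on the compact symmetric factor}

Let $\gamma\ne1$ be a Clifford translation of $(M,F)$ with displacement $c$. Write $M=M_+\times M'$ and $U=\fr I(M_+,Q)^0$, and let $A=\Ad(\gamma)$ on $\fr u$. Fix a point $z\in M'$.

\begin{lem}\label{flat}
Let $x\in M_+$ and let $\sigma=(\sigma_+,\sigma')$ be a unit speed minimal geodesic from $(x,z)$ to $\gamma(x,z)$, with momentum $\mu\in\fr p_x$. Let $\fr c$ be the center of the centralizer of $\mu$ in $\fr u$, and put $\fr b=\fr c\cap\fr p_x$. Then $A\fr b=\fr b$, and
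$$\sigma_+(t)=\exp\Big(\int_0^t\xi(s)\,ds\Big)x\quad\text{with }\xi(s)\in\fr b.$$
The vector $\xi=\int_0^c\xi(s)\,ds$ is minimal.
\end{lem}
\begin{proof}
Put $y=\sigma_+(t)$ and let $\xi(t)\in\fr p_y$ represent $\dot\sigma_+(t)$. We have $\mu\in\fr p_y$, and $\dot\sigma(t)^\flat$ restricts to $\langle\mu,\cdot\rangle$ on $T_yM_+=\fr p_y$. Invariance of $F$ under $K_y$ gives $\langle\mu,[Z,\xi(t)]\rangle=0$ for $Z\in\fr k_y$. Hence $[\xi(t),\mu]=0$.

If $Z\in\fr k_y$ commutes with $\mu$, then $\exp(\R Z)$ fixes $\dot\sigma(t)^\flat$ and hence $\dot\sigma(t)$, so $[Z,\xi(t)]=0$. If $\eta\in\fr p_y$ commutes with $\mu$, apply this to $Z=[\xi(t),\eta]$. We get $\langle Z,Z\rangle=\langle\eta,[Z,\xi(t)]\rangle=0$. Thus $\xi(t)\in\fr c$.

Since $\fr c$ is abelian, $\sigma_+$ is given by the stated formula, and $\fr c\cap\fr p_y=\fr b$ for all $y$ on $\sigma_+$. By (\ref{momentum}), $A$ preserves $\fr c$. It sends $\fr p_x$ to $\fr p_{\gamma_+x}$, so it preserves $\fr b$.

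Choose $\fr a\supset\fr b$. If $\xi$ is not minimal, then $\langle\alpha,\xi\rangle>\pi$ for some root $\alpha$. Put $\theta=\pi/\langle\alpha,\xi\rangle$ and replace $\xi(t)$ by $(1-\theta)\xi(t)+\theta s_\alpha\xi(t)$, leaving $\sigma'$ unchanged. The integral becomes $\xi-2\pi\alpha/\langle\alpha,\alpha\rangle$, so the endpoints are unchanged by (S1). By invariance
$$F(s_\alpha\xi(t)+\dot\sigma'(t))=F(\xi(t)+\dot\sigma'(t))=1.$$
So the new curve has speed at most $1$, and speed less than $1$ wherever $\langle\alpha,\xi(t)\rangle\ne0$. This contradicts the minimality of $\sigma$.
\end{proof}

\begin{prop}\label{symmetric}
The component $\gamma_+$ is a Clifford translation of $(M_+,Q)$.
\end{prop}
\begin{proof}
Call $(\xi,\mu)$ \emph{admissible at $x$} if it arises as in Lemma \ref{flat}. The group $K_x\cap K_{\gamma_+x}$ permutes the admissible pairs. By (S3), every minimal vector from $x$ to $\gamma_+x$ therefore belongs to an admissible pair. By (R3), it suffices to show that $A\xi=\xi$ for every admissible pair.

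Suppose that $\nu=\xi-A\xi\ne0$. We have $\nu\in\fr b\subset\fr a$. Put $x_s=\exp(s\xi)x$ and $\xi_s=\xi-s\nu$. Then $\fr a\subset\fr p_{x_s}$ and
$$\gamma_+x_s=\exp(sA\xi+\xi)x=\exp(\xi_s)x_s.$$
By (S2) there is a largest $s\ge0$ for which $\xi_s$ is minimal, and for this $s$ there is a root $\alpha$ with
$$\langle\alpha,\xi_s\rangle=\pi,\qquad\langle\alpha,\nu\rangle\ne0.$$

Let $(\xi_s,\mu')$ be admissible at $x_s$. As $\mu'$ commutes with $\xi_s$, we may conjugate it into $\fr a$ by an element of $K_{x_s}$ that fixes $\xi_s$. Then $\langle\alpha,\mu'\rangle\ne0$, because everything that commutes with $\mu'$ commutes with $\xi_s$. Next, $s_\alpha\xi_s=\xi_s-2\pi\alpha/\langle\alpha,\alpha\rangle$. So an element of $K_{x_s}$ inducing $s_\alpha$ fixes $\gamma_+x_s$, and $(s_\alpha\xi_s,s_\alpha\mu')$ is also admissible. By (\ref{momentum}), $A$ fixes both $\mu'$ and $s_\alpha\mu'$. Hence $A\alpha=\alpha$, and $\langle\alpha,\nu\rangle=\langle\alpha,\xi-A\xi\rangle=0$. This is a contradiction.
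\end{proof}

\section{Clifford translations in positive Euler characteristic}

Let $\Gamma$ be a group of Clifford translations of $(M,F)$. Fix one of the factors $N=N_i=G/H$, and let $\Gamma_N$ be the group induced by $\Gamma$ on $N$. We identify $G$ with the group of inner automorphisms of $\fr g$. For $\gamma\in\Gamma_N$ let $a=\Ad(\gamma)$ be the induced automorphism of $G$, and put
$$\mathcal C(a)=\{\gamma^{-1}g\gamma g^{-1}:g\in G\}=\{a^{-1}(g)g^{-1}:g\in G\}\subset G.$$

\begin{lem}\label{key}
Let $1\ne\gamma\in\Gamma_N$ and $x\in N$, and let $\mathcal C_x$ be the set of elements of $\mathcal C(a)$ that fix $x$.
\begin{description}
\item{\rm (1)}\quad The points $x$ and $\gamma x$ lie in the same component of the fixed point set of $\mathcal C_x$.
\item{\rm (2)}\quad Some nonzero $\mu\in\fr g$, orthogonal to the isotropy algebra $\fr g_x$, is fixed by $a$ and by $\mathcal C_x$.
\end{description}
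The same holds for all $G$-conjugates of $\gamma$.
\end{lem}
\begin{proof}
Choose $\tilde\gamma\in\Gamma$ over $\gamma$, a point $\tilde x\in M$ over $x$, and a minimal geodesic $\sigma$ from $\tilde x$ to $\tilde\gamma\tilde x$. Lemma \ref{axis}, applied to $\tilde\gamma$ and $g\tilde\gamma g^{-1}$, shows that $\mathcal C_x$ fixes $\sigma$. This gives (1). It also shows that $\mathcal C_x$ fixes the momentum $\mu\in\fr g$ of $\sigma$, and $a\mu=\mu$ by (\ref{momentum}).

If $\mu=0$, then $G_x$ fixes $\dot\sigma(0)^\flat$ and hence $\sigma$. The projection of $\sigma$ to $N$ is then constant and $\gamma x=x$, contrary to Proposition \ref{split}. For the last assertion, replace $\Gamma$ by a conjugate.
\end{proof}

\begin{prop}\label{list}
If $\gamma\in\Gamma_N$ and $a=\Ad(\gamma)\ne1$, then $a$ is an involution, and the pair formed by $\fr g$ and the fixed algebra of $a$ is one of
\begin{equation}\label{pairs}
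\begin{gathered}
(\fr{su}(2n),\fr{sp}(n)),\ n\ge2;\qquad(\fr{so}(m),\fr{so}(m-1)),\ m\ge5;\\
(\fr{sp}(p+q),\fr{sp}(p)+\fr{sp}(q)),\ p,q\ge1;\qquad(\fr f_4,\fr{so}(9));\qquad(\fr e_6,\fr f_4).
\end{gathered}
\end{equation}
In particular $G$ is not rigid.
\end{prop}
\begin{proof}
There is a maximal torus $T$ such that $a$ preserves $T$ and a Weyl chamber \cite{DS56}. Let $\tau$ be the induced automorphism of the Dynkin diagram and $W^\tau$ its centralizer in $W$. Take a fixed point $x$ of $T$ and the vector $\mu$ of Lemma \ref{key}. It has a nonzero component in some root space $\fr g_\alpha$.

If $n$ normalizes $T$ and represents an element of $W^\tau$, then $h=a^{-1}(n)n^{-1}$ lies in $T$, hence in $\mathcal C_x$. So $h$ is trivial on $\fr g_\alpha$. Taking $n\in T$ gives $\tau\alpha=\alpha$. Now $a\mu=\mu$ shows that $a$ is trivial on $\fr g_\alpha$. The automorphism $nan^{-1}=ah$ is then also trivial on $\fr g_\alpha$. Therefore
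\begin{equation}\label{orbit}
a\text{ is trivial on }\fr g_{w\alpha}\text{ for all }w\in W^\tau.
\end{equation}

\emph{The inner case.} If $\tau=1$ then $a\in T$. If $\Phi$ is simply laced or $\alpha$ is short, then $W\alpha$ generates $\Z\Phi$, which would force $a=1$. So there are two root lengths, and $a$ is a nontrivial character of $\Z\Phi$ that is trivial on the long roots. For $B_n$, $C_n$ and $F_4$ this gives the pairs in (\ref{pairs}). For $G_2$ it gives an element of order $3$.

\emph{The outer case.} If $\tau\ne1$, then $W^\tau$ is transitive on the $\tau$-fixed roots. Indeed, in $A_{m-1}$ these are the roots $e_i-e_{m+1-i}$, and otherwise they form an irreducible system $D_{n-1}$, $D_4$ or $A_2$. By (\ref{orbit}), $a$ is trivial on all their root spaces.

In type $A_{2n}$, the inner case applied to $\gamma^2$ gives $a^2=1$. Let $E$ be a root vector for one of the two middle simple roots. Then $[E,aE]$ is a root vector for a $\tau$-fixed root, and $a$ acts on it by $-1$. So this type does not occur.

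In the other types, the standard diagram automorphism $a_0$ is also trivial on the $\tau$-fixed root spaces. Hence $a=a_0t$, where $t\in T$ is annihilated by all $\tau$-fixed roots. These roots generate the lattice $(\Z\Phi)^\tau$, since the sums of simple roots over the connected $\tau$-stable subdiagrams already do. That lattice is the annihilator of the torus $\{a_0^{-1}(s)s^{-1}:s\in T\}$. So $t$ lies in this torus, and $a$ is conjugate to $a_0$. We obtain the remaining pairs in (\ref{pairs}), together with triality.

\emph{Exclusion of order $3$.} Let $h\in\mathcal C(a)$, and let $L$ be the closed group generated by $h$ and $a^{-1}(h)$. By Lemma \ref{key}(1), $hx=x$ implies $h\gamma x=\gamma x$. Thus $L$ fixes every fixed point of $h$. Suppose that, for some maximal torus $T'$ containing $h$, the group $L$ contains the three-dimensional subgroup of a root $\beta$ of minimal length. Then this subgroup fixes all the fixed points of $T'$. Their isotropy groups therefore contain all the roots in $W\beta$, which forces $H=G$. It remains to find such an $h$ in the two cases.

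In $G_2$, the element $a$ lies in the subgroup $\SU(2)$ of a short root $\beta$, because the coroot of $\beta$ takes the values $0,\pm3$ on the long roots. Choose $g\in\SU(2)$ so that $h=a^{-1}gag^{-1}$ has infinite order. Then $a$ does not commute with $h$. Having order $3$, it does not normalize the circle through $h$. Two distinct circle subgroups generate $\SU(2)$, so $L=\SU(2)$.

Triality permutes cyclically the commuting subgroups $\SU(2)$ of the three end nodes of $D_4$. With a suitable numbering, $\mathcal C(a)$ contains the image of every $h=(h_1,h_2,h_3)\in\SU(2)^3$ with $h_3h_2h_1=1$. For generic $h$, the $h_j$ do not commute with one another, and their three angles and $\pi$ are rationally independent. Then $h$ generates a dense subgroup of a maximal torus $T_1\times T_2\times T_3$, with three distinct circles $T_j\subset\SU(2)$. The element $a^{-1}(h)$ does the same with the circles permuted cyclically. So $L$ is the image of $\SU(2)^3$.
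\end{proof}

We need one fact about two of the exceptional groups.

\begin{lem}\label{double}
Let $\tilde G$ be compact and simply connected of type $F_4$ or $E_6$. A closed connected subgroup $\tilde H$ of maximal rank is the full centralizer of its center $Z$.
\end{lem}
\begin{proof}
In a compact connected Lie group with simply connected commutator subgroup, the centralizer of every element is connected \cite{BO61}. The centralizer $L$ of the torus $Z^0$ is such a group, and $\Phi_H$ is a closed subsystem of full rank in $\Phi_L$. The simple factors of $L$ have types $A_k$, $B_2$, $B_3$, $C_3$, $D_4$, $D_5$, $F_4$ or $E_6$. By the classification in \cite{BS49}, every closed subsystem of full rank in these types belongs to the centralizer of one element, with the exceptions
$$3A_1\subset C_3\qquad\text{and}\qquad D_4,\ B_2+2A_1,\ 4A_1\subset F_4.$$
The exceptions are reached by taking centralizers of elements successively, through the simply connected groups $\Sp(2)\times\Sp(1)$, $\mathrm{Spin}(9)$ and $\mathrm{Spin}(8)$. All the elements used lie in $Z$, and all the centralizers are connected.
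\end{proof}

\begin{prop}\label{two}
Either $\Gamma_N$ centralizes $G$, or $\Gamma_N$ has order $2$.
\end{prop}
\begin{proof}
Let $\gamma,\gamma'\in\Gamma_N$ induce nontrivial automorphisms $a,a'$. It suffices to prove that $\gamma=\gamma'$, for then the kernel of $\Ad$ on $\Gamma_N$ has a complement consisting of one element.

If $\Phi$ is simply laced, then $a=a'$. Indeed, by Proposition \ref{list} each nontrivial element of $\Ad(\Gamma_N)$ maps to an involution in the outer automorphism group. That group is $\Z/2$ or $S_3$, where a product of two involutions is never an involution. If $\Phi$ is not simply laced, all automorphisms are inner.

Let $o$ be the base point of $G/H$. If $g\in G$ and $go=\gamma o$, call $b=\Ad(g^{-1}\gamma)$ a \emph{representative} of $\gamma$. The representatives normalize $H$ and form one coset of $H$. They do not change when $\gamma$ is replaced by a $G$-conjugate. If $\gamma$ and $\gamma'$ have a common representative, then $\gamma'\gamma^{-1}$ lies in $G$ and has a fixed point, so $\gamma=\gamma'$ by Proposition \ref{split}. Thus we must prove that the inner automorphism $b^{-1}b'$ lies in $H$, where $b$ and $b'$ represent $\gamma$ and $\gamma'$.

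Let $a_1$ be any $G$-conjugate of $a$, and let $\fr q_1$ be its $(-1)$-eigenspace. Then $\exp\fr q_1\subset\mathcal C(a_1)$. So Lemma \ref{key}(1) gives:
\begin{equation}\label{rep}
\parbox{0.82\textwidth}{$\gamma$ has a representative $z^{-1}a_1$, with $z$ in the identity component of the centralizer of $\fr h\cap\fr q_1$.}
\end{equation}
The same holds for $\gamma'$.

\emph{The orthogonal algebras.} Let $\fr g=\fr{so}(m)$, $m\ge5$. For $m=8$ choose the identification so that $a$ is induced by a reflection. Conjugation by any reflection $r_v$ is then $G$-conjugate to both $a$ and $a'$. The preimage of $H$ in $\SO(m)$ is a product $\prod\Un(n_j)\times\prod\SO(m_j)$, where $m_j\ne2$ and at most one $m_j$ is odd. A representative of $\gamma$ is conjugation by a matrix $n\in\mathrm O(m)$ of determinant $-1$, unique up to this product. The matrix $n$ permutes the blocks of $\R^m$, and respects the complex structures on the unitary blocks up to sign.

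Apply (\ref{rep}) to $r_v$, with $v$ in a block $V$. If $V$ is an orthogonal block of dimension at least $3$, then $\fr h\cap\fr q_1=v\wedge V$ generates $\fr{so}(V)$, so $z$ is trivial on $V$. Hence $n$ preserves $V$ and reverses its orientation. If $V$ is a unitary block with complex structure $J$, then $v\wedge Jv\in\fr h\cap\fr q_1$, and $z^{-1}r_v$ sends this element to its negative. Hence $n$ preserves $V$ and anticommutes with $J$.

A matrix $n'$ for $\gamma'$ has the same properties. So $n^{-1}n'$ preserves all these blocks, orientations and complex structures. It has determinant $1$, so it is also trivial on a block of dimension $1$. Thus $b^{-1}b'\in H$.

\emph{The other algebras.} Let $T\subset H$ be a maximal torus, and identify $\fr t$ with its dual. We choose a nonzero $W$-orbit $\Lambda\subset\fr t$ whose elements are $G$-conjugate into the $(-1)$-eigenspace of $a$, and also into that of $a'$. In type $A$ any such orbit will do. In types $C_n$ and $F_4$ take the short roots, since each of $a,a'$ acts by $-1$ on some short root plane. In type $E_6$ take the weights of a $27$-dimensional representation. They include $\omega_6-\omega_1$, the difference of the two minuscule weights, on which the diagram automorphism acts by $-1$.

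By (\ref{rep}), both $b\lambda$ and $b'\lambda$ are $H$-conjugate to $-\lambda$ for every $\lambda\in\Lambda$. Modulo $H$, the element $b^{-1}b'$ normalizes $T$ and gives some $w\in W$ that preserves $\Phi_H$. We conclude that
\begin{equation}\label{weights}
w\lambda\in W_H\lambda\quad\text{for all }\lambda\in\Lambda.
\end{equation}
We must show that $w\in W_H$. Project (\ref{weights}) to the center $\fr z$ of $\fr h$. Since $\Lambda$ spans $\fr t$, we find that $w$ is trivial on $\fr z$. In type $A$ the group $H$ is the centralizer of $\fr z$, and we are done.

In type $C_n$, $n\ge3$, the group $H$ is the image of $\prod\Un(n_j)\times\prod\Sp(m_j)$. The signed permutation $w$ permutes the corresponding blocks of indices. Being trivial on $\fr z$, it acts on each unitary block as an element of $W_H$. Suppose that it carries a symplectic block $B$ to $B'\ne B$. Since $n\ge3$, there are $i\in B$ and $j\notin B'$ with $j\ne i$. Then $w(e_i+e_j)$ has a nonzero coordinate in $B'$, contrary to (\ref{weights}). So $w$ preserves every block, and $w\in W_H$.

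In types $F_4$ and $E_6$, the set $\Lambda$ generates the weight lattice $P$. By (\ref{weights}), $w$ acts trivially on $P/\Z\Phi_H$. This is the character group of the center of the preimage $\tilde H$ of $H$ in the simply connected group. Lemma \ref{double} gives $w\in W_H$.
\end{proof}

\section{Proof of Theorem \ref{main}}

If the quotient is homogeneous, then $\Gamma$ consists of Clifford translations by Lemma \ref{centralizer}. Conversely, let $\Gamma$ be a deck group of Clifford translations, and normalize the decomposition of $M$ as in Section \ref{sec3}.

By Propositions \ref{split} and \ref{symmetric}, the group $\Gamma_S$ induced on $S$ consists of Clifford translations of $(S,Q)$. So it acts freely, and it is properly discontinuous because the $N_i$ are compact. By (R1), the identity component of its centralizer in $\fr I(S,Q)$ is transitive. Project that group to $\fr I(M_-\times M_+,Q)^0$ and multiply by the translations of $M_0$. This gives a subgroup $Z\subset G_0$ that is transitive on $S$ and centralizes $\Gamma$.

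Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on $G_1\times\dots\times G_r$ by conjugation. By Proposition \ref{list} the action on a rigid factor is trivial. By Proposition \ref{two} its image on any other factor has order at most $2$. Hence $\Gamma/\Gamma_0\cong(\Z/2)^k$, with $k$ bounded as stated. The transitive group $Z\times G_1\times\dots\times G_r$ preserves $F$ and centralizes $\Gamma_0$, so $(M,F)/\Gamma_0$ is homogeneous. In cases (a) and (b) we have $k=0$. In case (c), Proposition \ref{two} gives $\Gamma=\Gamma_0$. \hfill\rule{0.5em}{0.5em}

\section{Proof of Theorem \ref{sharp}}

\subsection{The symplectic groups}

View $\mathbb H^n$, $n\ge2$, as a right vector space. Give the space $\Cx P^{2n-1}$ of its complex lines the Fubini--Study metric of diameter $\pi/2$. Let
$$N=\{(e_1\Cx,e_2\Cx):|e_1|=|e_2|=1,\ e_1^*e_2=0\}=\Sp(n)/\Un(1)\Un(1)\Sp(n-2),$$
with the metric induced from $\Cx P^{2n-1}\times\Cx P^{2n-1}$. Put $A=\operatorname{diag}(-1,1,\dots,1)$ and
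$$\gamma(e_1\Cx,e_2\Cx)=(Ae_1j\Cx,Ae_2j\Cx).$$
This is an isometric involution. Since $e^*Ae$ is real, the complex lines $e\Cx$ and $Aej\Cx$ are orthogonal. So the displacement is everywhere at least $\pi/\sqrt2$.

Put $q=e_1^*Ae_2$. Any two planes through $0$ in $\operatorname{Im}\mathbb H$ share a line, so there are unit quaternions $j_1,j_2\in j\Cx$ with $qj_2=j_1q$. The unit vectors
$$e_k(t)=e_k\cos t+Ae_kj_k\sin t,\qquad0\le t\le\pi/2,$$
satisfy $e_1(t)^*e_2(t)=(qj_2-j_1q)\sin t\cos t=0$. They define a curve in $N$ of length $\pi/\sqrt2$ from the given point to its image. Thus $\gamma$ is a Clifford translation.

By Theorem \ref{onishchik}, the connected isometry group is $\Sp(n)/\{\pm1\}$. The connected centralizer of $\gamma$ is the image of $\Sp(1)\times\Sp(n-1)$. It preserves the nonconstant function $e_1^*Ae_1$, so the quotient is not homogeneous.

\subsection{The adjoint varieties}

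Now let $\fr g$ be $\fr{su}(2n)$ with $n\ge2$, $\fr{so}(m)$ with $m\ge7$, $\fr f_4$ or $\fr e_6$. Let $a$ be the involution in (\ref{pairs}), with eigenspace decomposition $\fr g=\fr k+\fr q$.

The adjoint variety is the orbit $N\subset\fr g$ of $i\theta^\vee$, where $\theta$ is a long root. It is simply connected and has positive Euler characteristic. For $X\in N$ write $\fr g=\fr g_X+\fr m_1+\fr m_2$, where $\ad X$ has eigenvalues $\pm ki$ on $\fr m_k$. Then $\fr s_X=\R X+\fr m_2$ is a long root subalgebra $\fr{su}(2)$. Let $E_X\in\fr g_\Cx$ span the $2i$-eigenspace. Up to scale, the K\"ahler--Einstein metric gives the tangent vector $[\xi_1+\xi_2,X]$, with $\xi_k\in\fr m_k$, the squared length
\begin{equation}\label{KE}
\langle\xi_1,\xi_1\rangle+2\langle\xi_2,\xi_2\rangle.
\end{equation}
The subalgebras $\fr s_X$ form a quaternionic symmetric space, with tangent space $\fr m_1$ at $\fr s_X$ \cite{WO65}.

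Define an isometric involution of $N$ by $\gamma(X)=-aX$. Let $\ell$ be the length of a half great circle from $X$ to $-X$ in the $2$-sphere $N\cap\fr s_X$.

\begin{lem}\label{upper}
For every $X\in N$ we have $d(X,\gamma X)\le\ell$ and $[E_X,E_{aX}]=0$.
\end{lem}
\begin{proof}
There is an $a$-stable subalgebra $\fr l\cong\fr{so}(5)$ such that $\fr l\cap\fr k=\fr{so}(4)$ has a long root subalgebra $\fr s$ of $\fr g$ as an ideal. If $a$ is inner, take a subsystem $B_2$ on whose short root spaces $a=-1$. If $a$ is outer, take the subdiagram $A_3$ whose ends it exchanges. On this $\fr{so}(6)$ it acts by a reflection $r_v$, and we take $\fr l=\fr{so}(\R^4+\R v)$ with $\R^4\perp v$.

Let $K$ be the connected group with Lie algebra $\fr k$. In the quaternionic symmetric space, the normal space at $\fr s$ to the $K$-orbit is $\fr m_1\cap\fr q$. So every $\fr s_X$ is $K$-conjugate to $\Ad(\exp Y)\fr s$ for some $Y\in\fr m_1\cap\fr q$. In the four cases this normal space is $\mathbb H^{n-1}$, $\mathbb H$, $\mathbb H^2$ and $\mathbb H^3$. The stabilizer of $\fr s$ in $K$ contains $\Sp(n-1)$, $\Sp(1)$, $\Sp(2)$ and $\Sp(3)$ respectively, acting transitively on its spheres. Hence we may take $Y\in\fr l\cap\fr q$.

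We may therefore assume that $X$ lies in the adjoint variety of $\fr l\cong\fr{sp}(2)$, which is $\gamma$-stable. With the metric (\ref{KE}) this variety is a Fubini--Study $\Cx P^3$, in which $N\cap\fr s_X$ is a projective line. Its diameter is $\ell$, and the inequality follows.

In $\fr l_\Cx=S^2\Cx^4$ we have $E_X=u^2$ and $E_{aX}=(Au)^2$ up to scalars, where $A$ is an involution preserving the symplectic form $\omega$. Now $\omega(u,Au)=\omega(Au,u)$, so this number is zero and the two elements commute.
\end{proof}

\begin{lem}\label{lower}
If $X,X'\in N$ and $[E_X,E_{X'}]=0$, then $d(X,-X')\ge\ell$.
\end{lem}
\begin{proof}
First let $\fr g$ be classical. By the Bruhat decomposition, $(E_X,E_{X'})$ is conjugate under the complex group to a pair of root vectors for long roots $\alpha,\beta$. They commute, so $\langle\alpha,\beta\rangle\ge0$. Let $V$ be the spin representation if $\fr g=\fr{so}(m)$ and $\alpha+\beta=\pm2e_i$. Otherwise let $V$ be the defining representation. Long coroots have eigenvalues in $\{0,\pm1\}$ on $V$. No weight $\lambda$ of $V$ satisfies both $\langle\lambda,\beta^\vee\rangle=-1$ and $\langle\lambda+\beta,\alpha^\vee\rangle=-1$. Hence $E_XE_{X'}=E_{X'}E_X=0$ on $V$.

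Let $V_\pm(X)$ be the $\pm i$-eigenspaces of $X$, of dimension $k$. The operator $E_X$ has image $V_+(X)$ and kernel $V_-(X)^\perp$. Therefore
$$V_+(X)\perp V_+(-X')\qquad\text{and}\qquad V_-(X)\perp V_-(-X').$$
Consider the map $X\mapsto(V_+(X),V_-(X))$ into a product of two Grassmannians, with their Hilbert--Schmidt metrics. An element $\xi_1\in\fr m_1$ maps $V_++V_-$ and its orthogonal complement into each other. An element $\xi_2\in\fr m_2$ maps $V_\pm$ to $V_\mp$ and vanishes on that complement. So the image of $[\xi_1+\xi_2,X]$ has squared length $\frac12\|\xi_1\|^2+\|\xi_2\|^2$, and after scaling the map is an isometric immersion. In this scale $\ell=\sqrt{2k}\,\pi/2$. Orthogonal $k$-planes are at distance $\sqrt k\,\pi/2$, so $d(X,-X')\ge\ell$.

Now let $\fr g$ be $\fr f_4$ or $\fr e_6$. Choose a subalgebra $\fr d\cong\fr{so}(8)$ that contains $\fr s_X$ and belongs to a subsystem $D_4$ of long roots. Its adjoint variety $N'\subset N$ is a component of the fixed point set of the common kernel of these roots. Thus $N'$ is totally geodesic.

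The quaternionic symmetric spaces of $\fr g$ and $\fr d$ both have rank $4$. So the normalizer of $\fr s_X$ can move any $\xi_1\in\fr m_1$ into $\fr d$, while it keeps $X$ and $\xi_2$ in $\fr s_X\subset\fr d$. Hence every geodesic from $X$ lies in a conjugate of $N'$. Apply this to a minimal geodesic from $X$ to $-X'$, and use the result for $\fr{so}(8)$.
\end{proof}

Lemmas \ref{upper} and \ref{lower} show that $\gamma$ has constant displacement $\ell$. By Theorem \ref{onishchik} the connected isometry group of $N$ is $G$. The centralizer of $\gamma$ in $G$ preserves the function $\langle X,aX\rangle$. This function equals $\langle X,X\rangle$ on $N\cap\fr s$. It cannot do so everywhere, because $N$ spans $\fr g$ and $a\ne1$. So the quotient is not homogeneous, and Theorem \ref{sharp} is proved.

\section{Proof of Theorem \ref{dimension}}

\subsection{A counterexample in dimension three}

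On $\Cx\times\R$ consider the Riemannian metric
$$dt^2+|dz|^2+\big(\operatorname{Re}(e^{-it}dz)\big)^2.$$
The maps $(z,t)\mapsto(e^{is}z+v,t+s)$ form a simply transitive group $L$ of isometries. The orthonormal frame $e_1=e^{it}/\sqrt2$, $e_2=ie^{it}$, $e_3=\partial_t$ satisfies
$$[e_2,e_3]=\sqrt2\,e_1,\qquad[e_3,e_1]=e_2/\sqrt2,\qquad[e_1,e_2]=0.$$
By \cite[Theorem 4.3]{MI76} the principal Ricci curvatures are $\frac34,-\frac34,-\frac14$. They are distinct, so the isotropy groups are finite and $L$ is the connected isometry group.

Let $\Gamma$ be the deck group generated by $\gamma(z,t)=(z+1,t+2\pi)$. For $k\ne0$ the displacement of $\gamma^k$ depends only on $t$ and has period $2\pi$. So it attains its minimum $c$ at some point $x$. If $y$ lies on a minimal geodesic from $x$ to $\gamma^kx$, then
$$d(y,\gamma^ky)\le d(y,\gamma^kx)+d(x,y)=c.$$
Along this geodesic $t$ runs through a full period. Hence $\gamma^k$ is a Clifford translation. But the centralizer of $\gamma$ in $L$ is given by $e^{is}=1$ and is not transitive. So the quotient is not homogeneous.

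This metric has no euclidean factor. Its product with $\R^{n-3}$ therefore has connected isometry group $L\times\fr I(\R^{n-3})^0$, and is a counterexample in dimension $n$.

\subsection{The positive cases}

Let $\Gamma$ be a deck group of Clifford translations. If $\dim M\le2$, then $Q$ has constant curvature. In the hyperbolic case $\Gamma$ is trivial by (R2). In the other cases, a transitive connected group of isometries of $Q$ contains the transvections, and Theorem \ref{main} applies.

If $M$ is compact of dimension $4$, then $\chi(M)=2+b_2(M)>0$. As a homogeneous space of $\fr I(M,F)^0$ it is one of the symmetric spaces $S^4$, $\Cx P^2$ and $S^2\times S^2$. Again Theorem \ref{main} applies.

Finally let $M$ be compact of dimension $3$. The semisimple part of $\fr I(M,F)^0$ is transitive, so it is $\SO(4)$ or $\SU(2)$. In the first case $F$ is round and (R1) applies. In the second case identify $M$ with the unit quaternions. Every isometry normalizes the left translations, so it has the form $x\mapsto axb^{-1}$. We show that $a=\pm1$ for every $\gamma\in\Gamma$. Then $\Gamma$ centralizes the left translations, and the proof is complete.

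Suppose that $a\ne\pm1$, with real part $\cos\phi$, and let $c$ be the displacement of $\gamma$. For a unit imaginary quaternion $u$, the map $x\mapsto e^{\phi u}xb^{-1}$ is conjugate to $\gamma$. Hence every point of the round $2$-sphere
$$\Sigma=\{e^{\phi u}b^{-1}:u\in S^2\}$$
is at distance $c$ from $1$. By (\ref{momentum}), a minimal geodesic from $1$ to $e^{\phi u}b^{-1}$ has as its momentum a nonzero multiple of $u$. At the endpoint, the covector defined by $u$ annihilates the tangent plane of $\Sigma$. The geodesic does not meet $\Sigma$ earlier, so it arrives from the side containing $1$. The sign of the multiple is therefore the same for all $u$, and after changing the sign of $\phi$ we may assume that it is positive. Thus, for every $u\in S^2$, the geodesic from $1$ with momentum in the direction $u$ first meets $\Sigma$ at time $c$, at the point $e^{\phi u}b^{-1}$.

Let $u$ be a critical point of $F$ on $S^2\subset T_1M$. Then $u^\flat$ is a positive multiple of $\langle u,\cdot\rangle$. Also, the length of the Killing field of $u$ is critical at $1$, so its orbit through $1$ is a geodesic. The geodesic above is therefore $e^{tu/F(u)}$, and
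$$e^{cu/F(u)}=e^{\phi u}b^{-1},\qquad c=\rho(u)F(u).$$
Here $\rho(u)$ is the round length of the arc from $1$, in the direction $u$, to its first point on $\Sigma$.

If $b=\pm1$, then $\rho$ is constant, so the maximum and minimum of $F$ on $S^2$ agree. Otherwise the first equation shows that $u=\pm e$, where $e$ is the axis of $b$. So $F$ has its extrema at $\pm e$, and $F(-e)/F(e)=\rho(e)/\rho(-e)$. Apply the same argument to $\gamma^{-1}$. This replaces $\Sigma$ by $\Sigma^{-1}$ and exchanges $\rho(e)$ with $\rho(-e)$. Hence $F(e)=F(-e)$. In both cases $F$ is round, contrary to our assumption on the isometry group. \hfill\rule{0.5em}{0.5em}

\end{document}
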